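\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\def\dd{\hbox{-}}
\newcommand{\mca}{\mathcal}
\newcommand{\plog}{\operatorname{polylog}n}
\newcommand{\sd}{\mathbin{\triangle}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title{The smallest induced-saturated graphs for cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{$C_n$-induced-saturated} if it has no induced $n$-cycle but acquires one whenever a single edge is added or removed. For even $n$, Fan, Hajebi, Hajebi and Spirkl constructed graphs of doubly exponential order with the removal half of this property, and Choi then found graphs on $4n-8$ vertices with the full property.

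How few vertices are enough? We prove that the answer, for even and odd $n$ alike, is $n+(2+o(1))\sqrt{n\log_2 n}$, and that every order above a threshold of this form occurs. If only the removal half is required, then the same holds with $\sqrt2$ in place of $2$.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, logarithms are to base $2$, and $[k]=\{1,\ldots,k\}$. For distinct vertices $u,v$ of a graph $G$, we write $G\sd uv$ for the graph obtained by reversing the adjacency of $u$ and $v$. A graph is \emph{$H$-free} if it contains no induced copy of $H$. An $H$-free graph $G$ is \emph{$H$-induced-saturated} if $G\sd uv$ contains an induced copy of $H$ for all distinct $u,v\in V(G)$. Following \cite{asym}, it is \emph{$H$-deletion-saturated} if it has an edge and the same conclusion holds for all $uv\in E(G)$.

The subject goes back to Martin and Smith \cite{martin}. We study the case where $H$ is the $n$-vertex cycle $C_n$. Odd cycles were the first to be handled:

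\begin{theorem}[Behrens, Erbes, Santana, Yager and Yeager \cite{behrens}]\label{thm:odd}
For every odd $n\geq5$, there is a $C_n$-induced-saturated graph on $(n+1)^2/4$ vertices.
\end{theorem}

Long even cycles took another decade. Tennenhouse \cite{tennenhouse} treated the addition of edges alone, and the removal of edges was treated in \cite{halfway}:

\begin{theorem}[Fan, Hajebi, Hajebi and Spirkl \cite{halfway}]\label{thm:halfway}
For every even $n\geq8$, there is a $C_n$-deletion-saturated graph.
\end{theorem}

These graphs have order doubly exponential in $n$, and it was asked in \cite{halfway} whether polynomial order is possible. The existence statement has since been extended to all non-complete graphs by Liu \cite{liu}, as conjectured in \cite{asym}. For cycles, Choi obtained both halves of the property with linearly many vertices:

\begin{theorem}[Choi \cite{choi}]\label{thm:choi}
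For every even $n\geq8$, there is a $C_n$-induced-saturated graph on $4n-8$ vertices.
\end{theorem}

Our main result shows that $n+o(n)$ vertices suffice. It also finds the exact asymptotics of the number of vertices needed beyond $n$, for both versions of the problem.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following hold for every sufficiently large integer $n$, where $\delta=c\log\log n/\log n$.
\begin{enumerate}[{\rm (a)}]
\item An $N$-vertex $C_n$-induced-saturated graph exists for every $N\geq n+(2+\delta)\sqrt{n\log n}$, and for no $N$ with $2\leq N\leq n+(2-\delta)\sqrt{n\log n}$.
\item An $N$-vertex $C_n$-deletion-saturated graph exists for every $N\geq n+(\sqrt2+\delta)\sqrt{n\log n}$, and for no $N\leq n+(\sqrt2-\delta)\sqrt{n\log n}$.
\end{enumerate}
\end{theorem}

In the language of \cite{behrens,martin}, part (a) locates the order from which the induced saturation number of $C_n$ is zero. Parts (a) and (b) together show that, for long cycles, the full property needs strictly more vertices than its removal half.

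Here is where the constants come from. Most of a small saturated graph consists of long paths, say of length $L$. Each path needs about $\log L\approx\frac12\log n$ outside neighbors, and an induced cycle through one of these neighbors loses nearly the whole path. A removed edge concerns one path, whereas an added edge may concern two. With $s=1$ or $s=2$ accordingly, the excess over $n$ is about $sL+\frac nL\cdot\frac12\log n$, whose minimum is $\sqrt{2sn\log n}$. Our arguments leave the next term open:

\begin{question}
Is there a constant $c'$ such that the smallest $C_n$-induced-saturated graph on at least two vertices has order $n+2\sqrt{n(\log n+(c'+o(1))\log\log n)}$?
\end{question}

We prove both parts at once. From now on, $s\in\{1,2\}$ is fixed and $n$ is sufficiently large. \emph{Saturated} means $C_n$-deletion-saturated if $s=1$, and $C_n$-induced-saturated with at least two vertices if $s=2$. The second property implies the first. We write $\plog$ for any quantity bounded by $(\log n)^{O(1)}$. Two vertex sets are \emph{complete} (\emph{anticomplete}) to each other if they are disjoint and all (none) of the possible edges between them are present.

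Section~\ref{sec:lower} contains the lower bound. In Section~\ref{sec:base}, we build a ``base graph'' that accounts for almost all vertices of the construction. In Section~\ref{sec:tests}, we show that changes to the base graph are noticed by a short list of ``tests.'' In Section~\ref{sec:main}, we attach a gadget for each test, in such a way that the gadgets also test one another. Sections~\ref{sec:free} and~\ref{sec:critical} verify that the resulting graph is saturated.

\section{The lower bound}\label{sec:lower}

In a saturated graph, every edge is the only chord of some $n$-cycle. The logarithm in Theorem~\ref{thm:main} comes from the following consequence of this fact.

\begin{lemma}\label{lem:local}
Let $I$ be an induced path on $\ell\geq2$ vertices in a saturated graph $G$, and let $p$ be the number of vertices outside $I$ with a neighbor in $I$. Then $\ell\leq50p^42^p$.
\end{lemma}

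\begin{proof}
Write $I=z_1\dd\cdots\dd z_\ell$, and let $P$ be the set of these $p$ vertices. For each edge $e=z_iz_{i+1}$, choose an $n$-cycle $Q_e$ whose only chord is $e$, and let $A_e=V(Q_e)\cap P$. This set is nonempty. The \emph{pieces} of $Q_e$ are the components of $Q_e\setminus A_e$ that meet $I$. There are at most $p$ of them. Each is a subpath of $I$ whose ends have neighbors in $A_e$ and whose interior vertices do not.

The piece $D_e$ containing $z_i$ has $z_i$ as its last vertex. Let $u_e,v_e\in A_e$ be such that $u_e\dd D_e\dd v_e$ is a part of $Q_e$, with $v_e$ next to $z_i$. Since $z_{i+1}\in V(Q_e)$, we have $u_e\neq v_e$. Call $(A_e,u_e,v_e,|V(D_e)|)$ the \emph{signature} of $e$.

\sta{\label{st:signature}At most $12p$ edges of $I$ have any given signature.}

Fix $e$, and let $e'$ have the same signature. If $D_{e'}$ were anticomplete to all pieces of $Q_e$ other than $D_e$, then replacing $D_e$ by $D_{e'}$ in $Q_e$ would give an induced $n$-cycle. So $D_{e'}$ meets or has an edge to a piece $D$ of $Q_e$. As $A_e=A_{e'}$, no end of either path is in the interior of the other. Hence an end of $D_{e'}$ is equal or adjacent to an end of $D$. This leaves at most $6p$ choices for that end, and at most $12p$ choices for $D_{e'}$, which determines $e'$. This proves \eqref{st:signature}.
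\medskip

For each $v\in P$, the paths $D_e$ with $v_e=v$ are pairwise disjoint, because in each of them only the last vertex is adjacent to $v$. Thus at most $p\cdot\ell/(2p)=\ell/2$ edges $e$ have $|V(D_e)|>2p$. By \eqref{st:signature}, we get $\ell-1\leq\ell/2+2^p\cdot p^2\cdot2p\cdot12p$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:lower}
Every saturated graph has at least $n+\bigl(1-O(\frac{\log\log n}{\log n})\bigr)\sqrt{2sn\log n}$ vertices.
\end{theorem}

\begin{proof}
Let $G$ be saturated, with $n+k$ vertices. We may assume that $G$ has no isolated vertices (for $s=2$ this is automatic) and that $k\leq2\sqrt{n\log n}$. A \emph{witness} is a set of $n$ vertices inducing either a path or a cycle with exactly one chord. Every set of at most $s$ vertices lies in a witness, so all degrees are at most $k+3$. Every edge is a chord of a cycle, so all degrees are at least three.

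Fix an $n$-cycle $C$ with exactly one chord, and let $S=V(G)\setminus V(C)$. Choose a witness $Q^*$ with $\alpha=|Q^*\cap S|$ maximum, and let $H=S\setminus Q^*$. Then $|H|=k-\alpha$, and every witness misses at most $\alpha$ vertices of $C$. Call a vertex of $C$ \emph{exceptional} if it is an end of the chord of $C$ or has a neighbor in $Q^*\cap S$. There are at most $2+\alpha+3\alpha\leq4k+2$ such vertices. Every other vertex of $C$ has a neighbor in $H$, so
$$|H|\geq\frac{n-4k-2}{k+3}>n^{1/3}+1.$$

Orient $C$, let $\ell=\lfloor\sqrt n/\log^4n\rfloor$, and for $z\in V(C)$ let $I_z$ be the $\ell$-vertex subpath of $C$ starting at $z$. Let $Z$ be the set of all $z$ for which $I_z$ has no exceptional vertex. Then $|Z|\geq n-O(n/\log n)$. By Lemma~\ref{lem:local}, there is an integer $p_0=\frac12\log n-O(\log\log n)$ such that for each $z\in Z$ we can choose a set $P_z\subseteq H$ of exactly $p_0$ vertices with neighbors in $I_z$.

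\sta{\label{st:pairing}There is a partition of $H$ into $\lceil|H|/s\rceil$ sets $H_j$, each of size at most $s$, such that $P_z$ meets $p_0$ of these sets for all but $O(n/\log n)$ vertices $z\in Z$.}

For $s=1$, take singletons. For $s=2$, pair the vertices of $H$ uniformly at random, leaving at most one unpaired. The probability that $P_z$ contains a pair is at most $p_0^2/(|H|-1)=O(1/\log n)$. Taking expectations proves \eqref{st:pairing}.
\medskip

Choose a witness $Q_j\supseteq H_j$ for each $j$. For $z\in V(C)$, let $J(z)=\{j:z\notin Q_j\}$. Then
$$\Sigma:=\sum_{z\in V(C)}|J(z)|\leq\Bigl\lceil\frac{k-\alpha}s\Bigr\rceil\alpha\leq\frac{k^2}{4s}+k.$$
Let $K=\log^2n$, and call $z\in V(C)$ \emph{light} if $|J(z)|\leq K$. Since $\Sigma=O(n\log n)$, all but $O(n/\log n)$ vertices of $C$ are light. A light vertex $z$ is \emph{marked} if there is a $j$ with $z\in Q_j$ such that $z$ has degree one in $G[Q_j]$ or has a neighbor in $Q_j\cap S$.

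\sta{\label{st:marked}There are $O(Kk)$ marked vertices.}

At most $2k$ vertices are marked because they have degree one. Let $b\in S$. If $b$ has at most three light neighbors, then it accounts for at most three marked vertices. Otherwise, fix four light neighbors of $b$. Each $Q_j$ containing $b$ misses one of them, so $b\in Q_j$ for at most $4K$ indices $j$. Hence $b$ accounts for at most $12K$ marked vertices. This proves \eqref{st:marked}.
\medskip

Since $\ell Kk=O(n/\log n)$, all but $O(n/\log n)$ vertices $z$ of $C$ have the following properties: $z$ is light, $z\in Z$, the set $P_z$ meets $p_0$ of the sets $H_j$, and $I_z$ has no marked vertex. Fix such a $z$ and write $I_z=z_1\dd\cdots\dd z_\ell$, where $z_1=z$.

If $z_i$ is light, then every $Q_j$ containing $z_i$ contains both of its neighbors on $C$, because $z_i$ is neither marked nor exceptional. By induction, every $z_i$ is light and $J(z_i)\subseteq J(z)$. Now suppose that $H_j$ meets $P_z$. Then some $z_i$ has a neighbor in $Q_j\cap S$. As $z_i$ is light and not marked, we have $j\in J(z_i)\subseteq J(z)$. Therefore $|J(z)|\geq p_0$, and so
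$$\frac{k^2}{4s}+k\geq\Sigma\geq\Bigl(n-O\Bigl(\frac n{\log n}\Bigr)\Bigr)p_0=\frac n2\bigl(\log n-O(\log\log n)\bigr).$$
Solving for $k$ gives Theorem~\ref{thm:lower}.
\end{proof}

\section{Labels, hubs, and the base graph}\label{sec:base}

The rest of the paper is devoted to the construction. We first fix its dimensions.

\begin{lemma}\label{lem:parameters}
There are integers $m,L,M$ such that $n=(m-s)L+M$, $n^{1/3}\leq M\leq2n^{1/3}$, and
$$m=\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr)\sqrt{\frac{2sn}{\log n}},\qquad L=\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr)\sqrt{\frac{n\log n}{2s}}.$$
\end{lemma}

\begin{proof}
Let $c=\lfloor(\log n)/(2s)\rfloor$, $y=(n-n^{1/3})/c$, $a=\lceil\sqrt y\rceil$ and $b=\lceil\sqrt{a^2-y}\rceil$. Then $b=O(n^{1/4})$ and $y-2b\leq a^2-b^2\leq y$. Take $m=a-b+s$ and $L=c(a+b)$.
\end{proof}

Let $p=\lceil\log L\rceil=\frac12\log n+O(\log\log n)$. Take a Gray code, that is, a list $\Gamma_0,\ldots,\Gamma_{2^p-1}$ of all subsets of $[p]$ in which consecutive sets differ in one element. Define the \emph{labels}
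$$T(jp+i)=\Gamma_j\sd\{i+1\}\qquad(0\leq j<2^p,\ 0\leq i<p).$$
The next observation follows directly from the definition.

\begin{observation}\label{obs:labels}
The label $T(x)$ and the residue of $x$ modulo $p$ determine $x$. Consecutive labels differ in at most three elements, and any $2p$ consecutive labels have union $[p]$.
\end{observation}

Give $a\in[p]$ the \emph{weight} $\omega(a)=p+a$, and extend $\omega$ additively to subsets of $[p]$. Note that $\{a\}$ is the only set of weight $\omega(a)$. Let $X=\{10,\ldots,L\}$. The \emph{color} $\kappa(x)$ of $x\in X$ is the tuple consisting of the residue of $x$ modulo $2p$, the weight of $T(x)$, and the four sets
$$T(x)\setminus T(x+1),\quad T(x+1)\setminus T(x),\quad T(x)\setminus T(x-1),\quad T(x-1)\setminus T(x).$$
There are $p^{O(1)}$ colors, and any $2p$ consecutive elements of $X$ have distinct colors.

\begin{lemma}\label{lem:successor}
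Let $z,z+1\in X$ and $\Delta=T(z)\sd T(z+1)$. Let $x,y\in X$ satisfy $\kappa(x)=\kappa(z)$ and $\kappa(y)=\kappa(z+1)$. Then $T(x)\sd T(x+1)=\Delta$. Moreover, $T(x)\setminus\Delta$ and $T(y)\setminus\Delta$ both have weight $\omega(T(z)\setminus\Delta)$, and if these two sets are equal, then $y=x+1$.
\end{lemma}

\begin{proof}
The colors give $T(x)\sd T(x+1)=\Delta=T(y-1)\sd T(y)$, as well as
$$T(x)\cap\Delta=T(z)\cap\Delta\quad\text{and}\quad T(y)\cap\Delta=T(z+1)\cap\Delta=\Delta\setminus T(x).$$
The assertion on weights follows, since colors record weights and $T(z)\setminus\Delta=T(z+1)\setminus\Delta$. If the two sets are equal, then $T(y)=T(x)\sd\Delta=T(x+1)$. As $y\equiv x+1\pmod p$, we get $y=x+1$.
\end{proof}

To recognize colors cheaply, we use the usual random construction of cover-free families (see \cite{eff} for these families).

\begin{lemma}\label{lem:filters}
There is a family of $O(\log p)$ subsets of $X$, called \emph{filters}, with the following properties.
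\begin{enumerate}[{\rm (a)}]
\item Each filter is a union of color classes and meets every set of $2p$ consecutive elements of $X$.
\item The even elements of $X$ form a filter, and so do the odd elements.
\item For all colors $\kappa,\kappa'$ (possibly equal) and every color $\kappa''\notin\{\kappa,\kappa'\}$, some filter contains the class of $\kappa''$ and misses the classes of $\kappa$ and $\kappa'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the two sets in (b), together with $k$ random sets, each containing each color class independently with probability $1/2$. Then (a) fails with probability at most $kL2^{-2p}\leq k2^{-p}$, and (c) fails with probability at most $p^{O(1)}(7/8)^k$. A suitable $k=O(\log p)$ makes the sum less than one.
\end{proof}

We call the two filters in (b) the \emph{parity filters}.

We can now define the \emph{base graph} $B$. Start with a cycle $R$, the \emph{ring}, whose vertices in order are $r_j$ for $j\in\mathbb Z_{mL}$. For $x\in[L]$, the vertices $r_{iL+x}$ have \emph{position} $x$; they are \emph{coded} if $x\in X$. Introduce the following \emph{hub types} $t$, each with a set $N_t\subseteq[L]$:
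\begin{itemize}
\item a \emph{main} type for each $a\in[p]$, with $N_a=\{x\in X:a\in T(x)\}$;
\item three \emph{filter} types for each filter, with $N_t$ equal to that filter; and
\item three \emph{port} types for each $x\in[10]\cup\{L\}$, with $N_t=\{x\}$.
\end{itemize}
Types in the same triple are \emph{siblings}. For each hub type $t$ and each $i\in\{0,\ldots,m-1\}$, add a vertex of type $t$ with neighborhood $\{r_{iL+x}:x\in N_t\}$. These vertices are the \emph{hubs}, and those of a port type are the \emph{ports}. The hubs form a stable set of size $m(p+O(\log p))$, and every ring vertex is adjacent to hubs of at least three types. Finally, fix $d\in\{0,\ldots,2n\}$ and add $d$ isolated \emph{spare} vertices, all of one further type. This type is present even if $d=0$.

A \emph{phase} is a number $\varphi\in\{2,5,8\}$. A \emph{$\varphi$-port} is a port whose ring neighbor has position $\varphi-1$, $\varphi$ or $\varphi+1$. A vertex is \emph{$\varphi$-clear} if it is neither a $\varphi$-port nor adjacent to one. Each vertex of $B$ is clear for at least two of the three phases.

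The remaining definitions in this section depend on a phase $\varphi$. The subgraph of $B$ induced by the $\varphi$-clear vertices has as its components the spare vertices and $m$ \emph{cells} $D_0,\ldots,D_{m-1}$. Here $D_i$ consists of the path
$$r_{iL+\varphi+2}\dd\cdots\dd r_{(i+1)L+\varphi-2}$$
and all hubs with a neighbor on this path. A cell has one ring vertex in each position other than $\varphi-1,\varphi,\varphi+1$, and one hub of each hub type other than those of the $\varphi$-ports. Its coded vertices form a path. Rotating the ring gives isomorphisms between the cells that preserve positions and types.

The \emph{fence} of $D_i$ consists of four $\varphi$-ports. Its \emph{exits} $e_i,e'_i$ are adjacent to $r_{iL+\varphi}$ and $r_{(i+1)L+\varphi}$, respectively. Its \emph{guards} $g_i,g'_i$ are adjacent to $r_{iL+\varphi+1}$ and $r_{(i+1)L+\varphi-1}$, respectively. We use the second type of the relevant triple for $e'_i$ and the first for the others. Let $D_i^+$ be the union of $V(D_i)$ and its fence. These sets are pairwise disjoint.

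Give $D_i$ the number $i$, give the spare vertices the numbers $m,\ldots,m+d-1$, and write all these numbers with $\lceil\log(3n)\rceil$ binary digits. A \emph{split} is a partition $(J_1,\ldots,J_s)$ of $\{0,\ldots,m-1\}$ into $s$ nonempty parts which, if $s=2$, are defined by the value of one binary digit. There are $O(\log n)$ splits.

Given a split and indices $i_j\in J_j$ for $j\in[s]$, remove from $R$ the $s$ paths
$$r_{i_jL+\varphi+1}\dd\cdots\dd r_{(i_j+1)L+\varphi-1}.$$
The remaining ring vertices, together with the fences of $D_{i_1},\ldots,D_{i_s}$, form the \emph{frame} of $(i_1,\ldots,i_s)$. Reading $j+1$ modulo $s$, we have:

\begin{observation}\label{obs:frame}
The frame has $(m-s)L+5s$ vertices. The subgraph it induces has as its components the $2s$ guards and, for each $j\in[s]$, a path from $e'_{i_j}$ to $e_{i_{j+1}}$. The frame is anticomplete to $D_{i_1},\ldots,D_{i_s}$ and to the spare vertices. Every ring vertex outside the frame and these cells is adjacent to one of the $2s$ guards.
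\end{observation}

\section{Tests: definition and existence}\label{sec:tests}

A test asks for a system of paths with prescribed ends and a prescribed total size. In the following definition, $G$ is any graph that contains $B$ as an induced subgraph and in which every vertex off the ring has a type. Clear vertices of $G$ are defined as before. A \emph{test} consists of:
\begin{itemize}
\item a phase $\varphi$ and a split;
\item a set $U$ of $\varphi$-clear vertices that includes all $\varphi$-clear ring vertices;
\item a list of \emph{gaps} $(Z_1,Z'_1),\ldots,(Z_q,Z'_q)$, where each of the $2q$ sets is a subset of $U\setminus V(R)$ whose members have a common type; some gaps with $Z_j=Z'_j$ may be declared \emph{optional}, and each of these has a positive integer \emph{cost}; and
\item a positive integer $\lambda$, the \emph{size}.
\end{itemize}
Unless stated otherwise, $U$ consists of the $\varphi$-clear ring vertices and the members of the sets $Z_j,Z'_j$.

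Let $G'$ be a graph on $V(G)$. A set $W\subseteq U$ \emph{passes} the test in $G'$ if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item For each part $J$ of the split, $W$ meets at most one cell $D_i$ with $i\in J$.
\item We have $|W\cap Z_j|=|W\cap Z'_j|=1$ for every $j$, except that an optional gap may be \emph{skipped}, meaning that $W\cap Z_j=\varnothing$.
\item Each $v\in W$ has degree $2-\mu(v)$ in $G'[W]$, where $\mu(v)$ is the number of terms of the sequence $Z_1,Z'_1,\ldots,Z_q,Z'_q$ that contain $v$.
\item The sum of $|W|$ and the costs of the skipped gaps is $\lambda$.
\end{enumerate}
It passes \emph{neatly} if, in addition, the components of $G'[W]$ are paths, one for each gap $(Z_j,Z'_j)$ that is not skipped, running from $Z_j$ to $Z'_j$. One-vertex paths are allowed.

The test is \emph{sound} if no set passes it in $G$. It \emph{detects} a pair $uv$ if some set containing $u$ and $v$ passes it neatly in $G\sd uv$. When $U\subseteq V(B)$, both notions depend only on $B$.

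\begin{theorem}\label{thm:tests}
There is a list of $\plog$ sound tests for $B$ such that every edge of $B$, and if $s=2$ every pair of vertices of $B$, is detected by one of them. All numbers of gaps, costs and sizes are at most $\plog$. These numbers and the length of the list do not depend on $d$.
\end{theorem}

\begin{proof}
Any two vertices of $B$ are clear for a common phase. So fix a phase $\varphi$ and consider pairs of $\varphi$-clear vertices. By a \emph{component} of the clear part we mean a cell or a spare vertex.

\sta{\label{st:distant}If $s=2$, then $\plog$ sound tests detect all pairs in distinct components of the clear part.}

For every split, binary digit $\beta$, pair of types $t,t'$ and size $\lambda\in\{2,3,4\}$, take a test with one gap $(Z,Z')$, not optional. Here $Z$ consists of the vertices of type $t$ in components whose number has digit $\beta$ equal to $0$, and $Z'$ of those of type $t'$ in components where this digit is $1$. A set passing this test in $B$ would induce a graph with exactly two vertices of odd degree, lying in different components. So the test is sound.

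Let $u,v$ be in distinct components, and choose a digit $\beta$ where their numbers differ. If both components are cells, use the split defined by $\beta$; otherwise use any split. Start with $\{u,v\}$, and for each of $u,v$ that is on the ring, add an adjacent hub. The resulting set induces a path in $B\sd uv$, and it passes one of these tests neatly. This proves \eqref{st:distant}.
\medskip

It remains to treat pairs within a cell $D_i$; this includes all edges with two $\varphi$-clear ends. Fix a split, and let $J$ be its part containing $i$. For a hub type $t$, let $Z(t)$ be the set of hubs of type $t$ in the cells with index in $J$. We build tests from three operations, never using a type in two of them:
\begin{itemize}
\item to \emph{link} distinct types $t,t'$ is to include the gap $(Z(t),Z(t'))$;
\item to \emph{isolate} $t$ is to include the gap $(Z(t),Z(t))$; and
\item to \emph{offer} a main type $a$ is to include the optional gap $(Z(a),Z(a))$ with cost $\omega(a)+1$.
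\end{itemize}
Only the third operation produces optional gaps.

Suppose that $W$ passes such a test in $B$. Its hubs lie in one cell by (T1). So do its ring vertices, as they all have degree two in $B[W]$. After rotating, we may assume that this cell is $D_i$, and we name its vertices by their positions and types. The isolated and offered hubs in $W$ have no neighbors in $W$. Every other component of $B[W]$ is a path between two linked hubs whose interior is a nonempty subpath of the ring.

To \emph{screen for} colors $\kappa,\kappa'$ is to isolate one type for each filter that misses both color classes. By Lemma~\ref{lem:filters}(c), this forces every coded vertex in $W$ to have color $\kappa$ or $\kappa'$.

For each pair $uv$ in $D_i$ we now give a test. Its \emph{intended set} consists of $u$, $v$, the linked and isolated hubs, and those offered hubs that are adjacent to neither $u$ nor $v$. The size is chosen so that the intended set satisfies (T4). In every case, it is immediate from the description that the intended set passes neatly in $B\sd uv$. To prove soundness, we suppose that $W$ passes in $B$. Let $S$ be the set of offered types skipped by $W$. We will use two consequences of (T4). If nothing is offered, then $W$ has as many ring vertices as the intended set. In general, if $W$ has as many ring vertices as the intended set, then $S$ has the same weight as the set of types skipped by the intended set.

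\sta{\label{st:easy}Two hubs, or a ring vertex and a hub that is not main, are detected by a sound test.}

For two hubs, link them. Then $W$ would have no ring vertex, which is impossible. Now let $x$ be a ring vertex, and let $h$ be a hub with siblings $h',h''$. If $hx$ is an edge, isolate $h$ and link $h'$ with $h''$. Otherwise, isolate $h'$ and link $h$ with any hub adjacent to $x$. In both cases, a linked hub has an isolated sibling. Its neighbor in $W$ is adjacent to that sibling, a contradiction. This proves \eqref{st:easy}.

\sta{\label{st:mainhub}A main hub $a$ and a ring vertex $x$ are detected by a sound test.}

If $x$ is not coded, link $a$ with a port at $x$. Then $W$ would contain a common neighbor of these hubs, and there is none. So let $x$ be coded. Screen for $\kappa(x)$ alone, and offer all main types other than $a$.

If $a\in T(x)$, also isolate $a$ and link two types of the parity filter containing $x$. The intended set skips $T(x)\setminus\{a\}$. The linked hubs have the same neighbors, so $W$ has a single ring vertex $x'$, and $\kappa(x')=\kappa(x)$. We have $T(x')\subseteq S$, whereas $\omega(S)=\omega(T(x))-\omega(a)<\omega(T(x'))$. This is a contradiction.

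If $a\notin T(x)$, instead link $a$ with a type of the parity filter containing $x$. The intended set skips $T(x)$. The ring vertices in $W$ form a path with coded ends, so they are all coded and have color $\kappa(x)$. Hence there is just one, say $x'$. Now $a\in T(x')$ and $T(x')\setminus\{a\}\subseteq S\subseteq[p]\setminus\{a\}$, while $\omega(S)=\omega(T(x'))$. Thus $S\setminus T(x')$ has weight $\omega(a)$ and is not $\{a\}$, a contradiction. This proves \eqref{st:mainhub}.

\sta{\label{st:uncoded}Two ring vertices $x,y$, where $x$ is not coded, are detected by a sound test.}

Note that $x$ and its ring neighbors all have ports. If $xy$ is an edge, link two ports at $x$ and link two ports at $y$. Then $x$ would have three neighbors in $W$. Otherwise, link a port at $x$ with a hub adjacent to $y$, and isolate a port at each ring neighbor of $x$ in the cell. The only hubs adjacent to $x$ are its ports, so $x$ would belong to $W$ and have only one neighbor there. This proves \eqref{st:uncoded}.

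\sta{\label{st:codededge}Two coded vertices $x,x+1$ are detected by a sound test.}

Let $\Delta=T(x)\sd T(x+1)$. Screen for $\kappa(x),\kappa(x+1)$, offer the types in $[p]\setminus\Delta$, and for each parity filter link two of its types. The intended set skips $T(x)\setminus\Delta$. The ring vertices in $W$ are two nonadjacent coded vertices of opposite parities. We can name them $x',y'$ so that $\kappa(x')=\kappa(x)$ and $\kappa(y')=\kappa(x+1)$. Both $T(x')\setminus\Delta$ and $T(y')\setminus\Delta$ are subsets of $S$, and by Lemma~\ref{lem:successor} both have weight $\omega(S)$. So they are equal, and the same lemma gives $y'=x'+1$, a contradiction. This proves \eqref{st:codededge}.

\sta{\label{st:codednonedge}Two nonadjacent coded vertices $x,y$ are detected by a sound test.}

We will choose a hub $h$ adjacent to $x$ but not $y$, and a hub $h'$ adjacent to $y$ but not $x$. Link $h$ with $h'$, and screen for $\kappa(x),\kappa(y)$. Then $W$ contains an induced path $h\dd x'\dd y'\dd h'$, where $x',y'$ are consecutive coded vertices. Their colors are distinct, so they are $\kappa(x)$ and $\kappa(y)$ in some order.

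Suppose first that no two consecutive elements of $X$ have these colors. Then any choice of $h,h'$ gives a sound test. If $\kappa(x)\neq\kappa(y)$, suitable filter hubs exist by Lemma~\ref{lem:filters}(c). If $\kappa(x)=\kappa(y)$, then $T(x),T(y)$ are distinct and have equal weight, so suitable main hubs exist.

Otherwise, by symmetry, we may assume that $\kappa(x)=\kappa(z)$ and $\kappa(y)=\kappa(z+1)$ for some $z,z+1\in X$. Let $\Delta=T(z)\sd T(z+1)$. By Lemma~\ref{lem:successor}, the sets $T(x)\setminus\Delta$ and $T(y)\setminus\Delta$ are distinct and have equal weight. Choose a main hub $h\in T(x)\setminus(T(y)\cup\Delta)$, and let $h'$ be a filter hub adjacent to $y$ but not $x$. The choice of $h'$ forces $\kappa(y')=\kappa(y)$ and $\kappa(x')=\kappa(x)$. Comparing residues modulo $2p$ gives $y'=x'+1$. But then $h\in T(x')\setminus T(x'+1)\subseteq\Delta$, a contradiction. This proves \eqref{st:codednonedge}.
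\medskip

Each test in \eqref{st:easy}--\eqref{st:codednonedge} is determined by the case it arises in, the phase, the split, the part $J$, a bounded number of types and colors, and its size, which is $O(p^2)$. So there are only $\plog$ of them. They have $O(p)$ gaps and do not involve the spare vertices. Adding the tests from \eqref{st:distant}, listed once for each choice of parameters, completes the proof of Theorem~\ref{thm:tests}.
\end{proof}

\section{The main construction}\label{sec:main}

We obtain $G$ from $B$ by adding, for each test, a set of \emph{control vertices} that turns a neatly passing set into an induced $n$-cycle. Pairs involving control vertices must be detected as well. To achieve this, we create the control vertices in triples of ``twins,'' and add a few tests checking that twins behave alike.

For $\gamma,\gamma'\in\mathbb Z_7$, say that $\gamma$ \emph{dominates} $\gamma'$ if $\gamma'-\gamma\in\{1,2,4\}$. Of any two distinct elements, exactly one dominates the other. Every element of $\mathbb Z_7$ is a difference of two elements of $\{1,2,4\}$, so any two elements have a common dominator. (This tournament is familiar from Sch\"utte's problem \cite{erdos}.)

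A \emph{control type} is an element of $\mathbb Z_7\times\mathbb Z_3\times\{0,1\}\times[3]$. Its coordinates are its \emph{group}, \emph{class}, \emph{version} and \emph{copy}, and we use the same words for vertices of that type. For any type $t$, let $V_t^\varphi$ denote the set of $\varphi$-clear vertices of type $t$ in the graph $G$ being defined. We check below that this is not circular.

\subsection*{The tests}
Let $t_1,t_2$ be control types that differ exactly in the copy, let $t_3$ be any third type, and let $\varphi$ be a phase. A \emph{twin test} with these parameters has an arbitrary fixed split and one gap $(V_{t_1}^\varphi,V_{t_3}^\varphi)$, not optional. Its set $U$ consists of $V_{t_1}^\varphi\cup V_{t_2}^\varphi\cup V_{t_3}^\varphi$ and the $\varphi$-clear ring vertices. Let $\mca T$ be the list consisting of:
\begin{itemize}
\item the tests from Theorem~\ref{thm:tests};
\item the twin tests of size $3$ in which $t_3$ is a type of $B$ or a control type whose group does not dominate that of $t_1$; and
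\item the twin tests of size $4$ in which $t_1,t_2,t_3$ differ only in the copy.
\end{itemize}
Then $|\mca T|\leq\plog$. The control types occurring in a test $\tau\in\mca T$ have at most two groups and at most two classes between them. Choose $\gamma(\tau)\in\mathbb Z_7$ dominating these groups, and $\rho(\tau)\in\mathbb Z_3$ different from these classes.

\subsection*{Frame gaps and clauses}
Fix $\tau\in\mca T$, with phase $\varphi$, split $(J_1,\ldots,J_s)$, set $U$ and size $\lambda$. Write $e(J)=\{e_i:i\in J\}$, and define $e'(J)$, $g(J)$ and $g'(J)$ likewise. The \emph{extended list} of $\tau$ consists of its gaps and the following $3s$ gaps, none of them optional:
$$(g(J_j),g(J_j)),\qquad(g'(J_j),g'(J_j)),\qquad(e'(J_j),e(J_{j+1}))\qquad(j\in[s]),$$
where $J_{s+1}=J_1$. Let $U^+$ be the union of $U$, $V(R)$ and all fences of phase $\varphi$.

A \emph{clause} is a pair $(Y_0,Y_1)$ of vertex sets, and a set \emph{satisfies} the clause if it is disjoint from $Y_0$ or from $Y_1$. We give $\tau$ the following $\plog$ clauses.
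\begin{enumerate}[label=(C\arabic*)]
\item For each type $t$ of $B$, and each control type $t$ whose group is dominated by $\gamma(\tau)$, take $(Y,Y)$, where $Y$ is the set of vertices of type $t$ outside $U^+$.
\item For each part $J$ of the split, binary digit $\beta$, and ordered pair $(t,t')$ of possibly equal hub types, take $(Y_0,Y_1)$ as follows. The set $Y_0$ consists of the hubs of type $t$ in those $D_i^+$ for which $i\in J$ has digit $\beta$ equal to $0$. The set $Y_1$ is defined in the same way with $t'$ and $1$.
\end{enumerate}
A set satisfies all clauses (C2) if and only if, for each part $J$, it has hubs in at most one $D_i^+$ with $i\in J$.

\subsection*{The gadget of a test}
Let $(Z_1,Z'_1),\ldots,(Z_q,Z'_q)$ be the extended list of $\tau$. Take disjoint new paths $P_1,\ldots,P_q$ with $M-5s-\lambda$ vertices in total, where $P_j$ has ends $z'_j$ and $z_{j+1}$, and $z_{q+1}=z_1$. For each clause of $\tau$, choose a different interior vertex of $P_1$. These vertices and the ends of the paths are the \emph{pins}. There are $\plog$ pins and $M\geq n^{1/3}$, so we can arrange that consecutive pins on each path have at least $n^{1/4}$ vertices between them.

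For each optional gap $(Z_j,Z'_j)$, add a path from $z_j$ to $z'_j$, its \emph{bypass}, whose number of interior vertices is the cost of the gap. Call the resulting graph $F_\tau$. Some gap is not optional, so $F_\tau$ is a disjoint union of paths. Give each vertex of $F_\tau$ a class in $\mathbb Z_3$, so that any three consecutive vertices on a path have distinct classes.

Let $V_\tau=V(F_\tau)\times\{0,1\}\times[3]$. The vertex $(w,\sigma,\varepsilon)$ lies \emph{over} $w$, and it has group $\gamma(\tau)$, the class of $w$, version $\sigma$ and copy $\varepsilon$. Two vertices that differ only in $\varepsilon$ are \emph{twins}. Each vertex over a pin has a \emph{target}. Vertices over $z_j$ have target $Z_j$, vertices over $z'_j$ have target $Z'_j$, and vertices of version $\sigma$ over the pin of a clause $(Y_0,Y_1)$ have target $Y_\sigma$. All members of a target have the same type. This is a type of $B$ or a control type whose group is dominated by $\gamma(\tau)$.

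\subsection*{The graph}
Let $G$ be obtained from $B$ by adding the disjoint sets $V_\tau$, for $\tau\in\mca T$, and the following edges.
\begin{enumerate}[label=(E\arabic*)]
\item Join distinct vertices of $V_\tau$ that lie over equal or adjacent vertices of $F_\tau$.
\item If $\tau\neq\tau'$ and $\gamma(\tau)=\gamma(\tau')$, join each vertex of $V_\tau$ to all vertices of $V_{\tau'}$ of a different class.
\item If $\gamma(\tau)$ dominates $\gamma(\tau')$, join each vertex of $V_\tau$ to all vertices of $V_{\tau'}$ of class $\rho(\tau)$.
\item Join each vertex over a pin to all vertices of its target.
\end{enumerate}

The graph $G$ is well defined. The sets $V_\tau$ and the types of their vertices can be chosen from the parameters of the tests alone. The targets with a type of $B$ depend only on $B$, and they determine all edges between $B$ and the control vertices. These edges determine which control vertices are clear, and hence the remaining targets.

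There are at most $n^{1/3}\plog$ control vertices, and their number does not depend on $d$. Since $mL=n-M+sL$, Lemma~\ref{lem:parameters} gives $|V(G)|=N_0+d$, where
$$N_0=n+sL+m(p+O(\log p))+O(n^{1/3}\plog)=n+\Bigl(1+O\Bigl(\frac{\log\log n}{\log n}\Bigr)\Bigr)\sqrt{2sn\log n}.$$

Call a vertex \emph{$\tau$-compatible} if it belongs to $B$, or if it is a control vertex whose group is dominated by $\gamma(\tau)$ and whose class is not $\rho(\tau)$. Every vertex in the set $U^+$ of $\tau$ is $\tau$-compatible.

\begin{lemma}\label{lem:basic}
The following hold in $G$.
\begin{enumerate}[{\rm (a)}]
\item A control vertex has no neighbor on the ring, and its neighbors in $B$ all have the same type. Any two vertices of $G$ are clear for a common phase.
\item Twins are adjacent. A third vertex adjacent to exactly one of two twins is a control vertex whose group dominates theirs. In particular, twins are clear for the same phases.
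\item Adjacent control vertices with the same group, class and version are twins.
\item A $\tau$-compatible vertex $v$ is adjacent to $u\in V_\tau$ if and only if $u$ lies over a pin and $v$ is in its target.
\item A vertex outside $V_\tau$ that is not $\tau$-compatible is adjacent to all vertices of some class in $V_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (E4) joins control vertices to $B$. This gives the first sentence of (a). It follows that every vertex is clear for at least two phases, which gives the second. The copy of a control vertex affects its adjacency to a third vertex only through membership in that vertex's target, which gives (b). For (c), only (E1) joins vertices of the same group and class, and adjacent vertices of $F_\tau$ have different classes.

For (d), rules (E1)--(E3) give no edge between $V_\tau$ and a $\tau$-compatible vertex $v$. Also, if $v$ has a target, then it misses $V_\tau$, because the group of $v$ does not dominate $\gamma(\tau)$. For (e), the vertex has group $\gamma(\tau)$, or has a group dominating $\gamma(\tau)$, or has a dominated group and class $\rho(\tau)$. Apply (E2) in the first case and (E3) in the other two.
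\end{proof}

The last two sections prove that $G$ is saturated, in the following two steps.

\begin{theorem}\label{thm:free}
There is no induced $n$-cycle in $G$.
\end{theorem}

\begin{theorem}\label{thm:critical}
Let $u,v\in V(G)$ be distinct, and adjacent if $s=1$. Then $G\sd uv$ has an induced $n$-cycle.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:free} and~\ref{thm:critical}]
The lower bounds are given by Theorem~\ref{thm:lower}. It remains to find a saturated graph of every order $N\geq N_0$. Varying $d$ does this for $N\leq N_0+2n$.

For larger $N$ we use induction and a standard substitution argument (compare \cite{axenovich}). Since $N_0\leq2n$, there are saturated graphs $G_1,G_2$ of orders $N_0$ and $N-N_0+1$. Replace a vertex $v$ of $G_1$ by $G_2$, making $V(G_2)$ complete to the neighbors of $v$. In a cycle of length at least five, every proper subset of at least two vertices contains both a neighbor and a non-neighbor of some vertex outside it. So an induced $n$-cycle in the new graph would lie in $G_2$ or meet $G_2$ in at most one vertex, and both are impossible. Every pair of vertices lies in an induced copy of $G_1$ or $G_2$, so the new graph is saturated. It has $N$ vertices.
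\end{proof}

\section{Proof of \texorpdfstring{$C_n$}{Cn}-freeness}\label{sec:free}

We will show that an induced $n$-cycle yields a set passing some test in $\mca T$. The following lemma then gives a contradiction.

\begin{lemma}\label{lem:sound}
Every test in $\mca T$ is sound.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:tests}, we need only consider twin tests. By (T2)--(T4), a set passing a twin test in $G$ induces a path on three or four vertices, with ends of types $t_1$ and $t_3$. Each interior vertex is adjacent to an end that is a control vertex. So it is not on the ring, and it has type $t_2$.

For size $3$, the first two vertices are twins by Lemma~\ref{lem:basic}(c). The last is adjacent to exactly one of them, contrary to Lemma~\ref{lem:basic}(b) and the choice of $t_3$. For size $4$, Lemma~\ref{lem:basic}(c) makes all four vertices twins of one another, which is impossible.
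\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Suppose that $Q$ is an induced $n$-cycle in $G$. We identify $Q$ with its vertex set. Recall that only $\plog$ vertices of $G$ lie over pins.

\sta{\label{st:manycontrol}The cycle $Q$ has at least $M-\plog$ control vertices.}

A port or spare vertex has at most one neighbor in $B$. If it is on $Q$, then it has a neighbor on $Q$ that lies over a pin. So $Q$ has at most $\plog$ ports and spare vertices.

For $0\leq i<m$, let $X_i$ be the path $r_{iL+10}\dd\cdots\dd r_{(i+1)L}$, and let $H_i$ be the set of main and filter hubs with neighbors in $X_i$. The \emph{blocks} $\{r_{iL+1},\ldots,r_{(i+1)L}\}\cup H_i$ partition the rest of $V(B)$. By Observation~\ref{obs:labels} and Lemma~\ref{lem:filters}(a), each hub in $H_i$ has at least three neighbors among any $6p$ consecutive vertices of $X_i$.

Call the $i$th block \emph{full} if $Q$ contains $X_i$. In that case $Q$ misses $H_i$, and so has between $L-9$ and $L$ vertices in the block. If the block is not full, then each component of $Q\cap X_i$ has an end with a neighbor in $X_i\setminus Q$. So the component either consists of a single end of $X_i$, or has a neighbor in $Q\cap H_i$. Hence there are $O(p)$ components, each with fewer than $6p$ vertices, and $Q$ has $O(p^2)$ vertices in the block.

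At most $m-s$ blocks are full, since $(m-s+1)(L-9)\geq n-M+L-9m>n$. Therefore $Q$ has at most $(m-s)L+\plog=n-M+\plog$ vertices in $B$. This proves \eqref{st:manycontrol}.
\medskip

A \emph{run} is a component of $G[Q\cap V_\tau]$ for some $\tau\in\mca T$. Since $|V_\tau|<n$, every run is an induced path. Two vertices over the same vertex of $F_\tau$ are adjacent and have the same other neighbors in $V_\tau$. So a run with at least three vertices cannot contain both. Such a run therefore follows a subpath of $F_\tau$, and any three consecutive vertices on it have distinct classes.

\sta{\label{st:onetest}For some $\tau\in\mca T$, every vertex of $Q\setminus V_\tau$ is $\tau$-compatible and $|Q\cap V_\tau|\geq M-\plog$.}

Consider the edges of $Q$ that leave a run. At most $\plog$ of them come from (E4). Each of the others joins a class of some $V_\tau$ to a class of some other $V_{\tau'}$, where these two classes are complete to each other. An induced cycle of length at least five has at most two edges between two sets that are complete to each other. Hence there are at most $\plog$ runs.

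By \eqref{st:manycontrol}, some run has at least nine vertices; say it lies in $V_\tau$. It contains at least three vertices of each class. By Lemma~\ref{lem:basic}(e), every vertex of $Q\setminus V_\tau$ is then $\tau$-compatible. In particular, a run outside $V_\tau$ avoids the class $\rho(\tau)$, and so has at most two vertices. Together with \eqref{st:manycontrol}, this proves \eqref{st:onetest}.
\medskip

Fix this $\tau$, and use the notation of Section~\ref{sec:main} for it. A \emph{stretch} is a component of the graph obtained from $F_\tau$ by removing the pins.

\sta{\label{st:wholegadget}The cycle $Q$ has exactly one vertex over each vertex of $P_1\cup\cdots\cup P_q$. For each bypass, it has either exactly one vertex over each interior vertex, or no vertex over any interior vertex.}

Let $v\in Q$ lie over a vertex $w$ of a stretch. By \eqref{st:onetest} and Lemma~\ref{lem:basic}(d), both neighbors of $v$ on $Q$ belong to $V_\tau$. They are nonadjacent, so they lie over the two neighbors of $w$ in $F_\tau$. No further vertex of $Q$ lies over $w$ or these neighbors, as it would be adjacent to $v$. Thus, if $Q$ has a vertex over a stretch, then it has exactly one over each vertex of that stretch and over each of the two adjacent pins.

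If $Q$ had no vertex over some stretch of $P_1\cup\cdots\cup P_q$, then $|Q\cap V_\tau|\leq M-n^{1/4}+\plog$, contrary to \eqref{st:onetest}. This proves \eqref{st:wholegadget}.
\medskip

Let $W^+=Q\setminus V_\tau$. We read off its properties from \eqref{st:wholegadget} and Lemma~\ref{lem:basic}(d). The vertex of $Q$ over the pin of a clause has two neighbors in $Q\cap V_\tau$, so its target misses $W^+$. Thus $W^+$ satisfies all clauses of $\tau$. By (C1) and \eqref{st:onetest}, we have $W^+\subseteq U^+$.

The vertices of $Q$ over $z_j$ and $z'_j$ have exactly one neighbor each in $W^+$, unless $Q$ follows a bypass between them, in which case they have none. So $W^+$ satisfies (T2) and (T3) for the extended list, and it skips exactly those gaps whose bypasses are used. Counting the vertices of $Q$, we see that $|W^+|$ and the costs of the skipped gaps add up to
$$n-(M-5s-\lambda)=(m-s)L+5s+\lambda.$$

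For each $j\in[s]$, the set $W^+$ has one vertex in each of $e(J_j)$, $e'(J_j)$, $g(J_j)$ and $g'(J_j)$. By (C2), these four vertices form the fence of a single cell $D_{i_j}$ with $i_j\in J_j$, and $W^+$ has no hub in any other $D_i^+$ with $i\in J_j$. Let $\Phi$ be the frame of $(i_1,\ldots,i_s)$, and let $W=W^+\setminus\Phi$.

By (T3), the guards in $\Phi$ have no neighbors in $W^+$. So, by Observation~\ref{obs:frame}, every vertex of $W$ lies in one of $D_{i_1},\ldots,D_{i_s}$, or is spare, or is a $\varphi$-clear control vertex. It follows that $W\subseteq U$, that $W$ satisfies (T1), and that $W$ is anticomplete to $\Phi$.

The exits in $\Phi$ belong to $W^+$ and have degree one in $G[W^+]$, while the ring vertices in $W^+$ have degree two. Following the paths of the frame from the exits, we find that $\Phi\subseteq W^+$. Since $|\Phi|=(m-s)L+5s$, the set $W$ satisfies (T2)--(T4) for $\tau$. Hence $W$ passes $\tau$ in $G$, contrary to Lemma~\ref{lem:sound}. This proves Theorem~\ref{thm:free}.
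\end{proof}

\section{Proof of criticality}\label{sec:critical}

Two lemmas remain. The first says that the gadgets do their job.

\begin{lemma}\label{lem:closeup}
If a test $\tau\in\mca T$ detects $uv$, then $G\sd uv$ has an induced $n$-cycle.
\end{lemma}

\begin{proof}
Let $W$ contain $u,v$ and pass $\tau$ neatly in $G\sd uv$. By (T1), we can choose $i_j\in J_j$ for $j\in[s]$ so that $W$ meets no cells other than $D_{i_1},\ldots,D_{i_s}$. Let $\Phi$ be the frame of $(i_1,\ldots,i_s)$, and let $W^+=W\cup\Phi$. All vertices of $W$ are $\varphi$-clear, so Observation~\ref{obs:frame} and Lemma~\ref{lem:basic}(a) show that $W$ is anticomplete to $\Phi$. Thus, in $G\sd uv$, the components induced by $W^+$ are paths, one from $Z_j$ to $Z'_j$ for each gap of the extended list that is not skipped. Moreover, $W^+\subseteq U^+$, and $W^+$ satisfies all clauses of $\tau$.

Choose one vertex of $V_\tau$ over each vertex of $P_1\cup\cdots\cup P_q$, and one over each interior vertex of the bypass of each skipped gap. Over the pin of a clause, choose a version whose target misses $W^+$. By Lemma~\ref{lem:basic}(d), the only edges between the chosen vertices and $W^+$ join the vertex over $z_j$ to $W^+\cap Z_j$, and the vertex over $z'_j$ to $W^+\cap Z'_j$.

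So the chosen vertices and $W^+$ induce a cycle in $G\sd uv$. For $j=1,\ldots,q$ in turn, this cycle crosses the $j$th gap, through $W^+$ or along the bypass, and then follows $P_j$. By (T4), its length is $(M-5s-\lambda)+|\Phi|+\lambda=n$.
\end{proof}

The second says that the twin tests take care of all the new pairs.

\begin{lemma}\label{lem:twins}
Every pair $uv$ in which $u$ is a control vertex is detected by a test in $\mca T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a) and (b), there is a phase $\varphi$ for which $u$, $v$ and their twins are clear. Each set used below meets at most one cell, so (T1) holds for it.

Suppose that $v$ is on the ring. It is adjacent to hubs of at least three types, all in its cell. By Lemma~\ref{lem:basic}(a), one of these hubs, say $h$, is not adjacent to $u$. Then $u\dd v\dd h$ is an induced path in $G\sd uv$. Its vertex set neatly passes a twin test of size $3$ in which $t_1$ and $t_3$ are the types of $u$ and $h$.

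Suppose that $v$ has the same type as $u$. Choose a twin $u'$ of $u$ and a twin $v'$ of $v$ with different copies. By Lemma~\ref{lem:basic}(c), $u'\dd u\dd v\dd v'$ is an induced path in $G\sd uv$. Its vertex set neatly passes the twin test of size $4$ in which $t_1,t_2,t_3$ are the types of $u',u,v'$.

Finally, suppose that $v$ is off the ring and has a different type from $u$. Exchanging $u$ and $v$ if necessary, we may assume that $v$ is not a control vertex whose group dominates that of $u$. Choose a twin $u'$ of $u$ whose type is not that of $v$. By Lemma~\ref{lem:basic}(b), $v$ is adjacent in $G$ to both or neither of $u,u'$. Hence $\{u,u',v\}$ induces a path with end $v$ in $G\sd uv$. This set neatly passes the twin test of size $3$ in which $t_1,t_2,t_3$ are the types along the path, ending with that of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
If $u,v\in V(B)$, then a test in $\mca T$ detects $uv$ by Theorem~\ref{thm:tests}. Otherwise, the same holds by Lemma~\ref{lem:twins}. Lemma~\ref{lem:closeup} now gives an induced $n$-cycle in $G\sd uv$. This proves Theorem~\ref{thm:critical}, and with it Theorem~\ref{thm:main}.
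\end{proof}

\end{document}
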